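\documentclass[11pt]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Reach}{Reach}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\cs}{cs}
\newcommand{\NP}{\textup{NP}}
\newcommand{\PSPACE}{\textup{PSPACE}}
\newcommand{\EXP}{\textup{EXPTIME}}
\newcommand{\Wone}{\textup{W[1]}}
\newcommand{\F}{\mathcal F}

\title{Recontamination and the Complexity of Graph Searching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Four well-known graph searching games are not monotone: the games for directed
tree width, DAG-width and Kelly-width, and connected searching of undirected
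graphs. We determine the computational complexity of all four.

Deciding whether $k$ cops win is \EXP-complete for the directed tree width game
and for the DAG-width game, so neither problem is solvable in polynomial time.
The same reduction shows that the existence of a haven of given order in a
digraph is \EXP-hard. The Kelly-width game is \PSPACE-complete.

Connected searching is \PSPACE-complete as well. Unless $\NP=\PSPACE$, this gives
a negative answer to the long-standing question whether it belongs to \NP. It is
also \Wone-hard in the number of searchers, whereas its monotone version is
fixed-parameter tractable. In each of the four games, winning with the least
number of cops can take exponentially many rounds.
\end{abstract}

\section{Introduction}

Many width measures of graphs have two descriptions, one by a decomposition and
one by a game in which cops hunt a fast robber. The link between the two is
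\emph{monotonicity}. A decomposition describes a strategy that never returns
any territory to the robber, and for the classical games such strategies are
optimal. This was proved by LaPaugh~\cite{LaPaugh} for edge searching and by
Seymour and Thomas~\cite{ST} for the tree width game. Monotonicity is also the
reason why these games are in \NP: a winning strategy can be replaced by a
decomposition, which is small and easy to check.

On digraphs this link breaks. The game behind directed tree width~\cite{JRST} is
not monotone~\cite{JRST,Adler}. Kreutzer and Ordyniak~\cite{KO} showed the same
for the games behind DAG-width~\cite{BDHKO} and Kelly-width~\cite{HK}. On
undirected graphs it breaks when the cleared part of the graph has to stay
connected, a requirement introduced by Barri\`ere, Flocchini, Fraigniaud and
Santoro~\cite{BFFS}. Here the counterexample is due to Yang, Dyer and
Alspach~\cite{YDA}.

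These examples leave open how complicated a non-monotone strategy has to be.
Kaiser, Kreutzer, Rabinovich and Siebertz~\cite{KKRS} observed that the known
strategies for the DAG-width game give up territory only in a mild way, which
they call weakly monotone. They proved that quadratically many cops suffice to
make such a strategy monotone. One may hope that recontamination is always
mild, so that a suitably relaxed decomposition describes optimal play.

The usual test for this hope is computational. For connected searching,
membership in \NP{} is a well-known open problem, see~\cite{BFFFNST} and the
survey~\cite{Nisse}. The monotone version is in \NP, is polynomial for any fixed
number of searchers~\cite{DOR}, and is even fixed-parameter
tractable~\cite{KPT}. The three directed games are \NP-hard, since they
generalise the tree width game. The strongest published lower bound for games of
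this kind that we know of is due to Amiri, Kreutzer and Rabinovich~\cite{AKR}:
the \emph{monotone} DAG-width game is \PSPACE-complete. Hardness beyond \NP{} is
also known for pursuit games with a slow robber~\cite{GR,Kinnersley,BM}. In
those games the speed limit can be used to control the order of events. In the
games considered here, the cops can jump to any vertices and the robber is
arbitrarily fast.

In this paper we show that the hope fails in all four games: each of them is
complete for the complexity class given by exhaustive search of its positions.
The directed tree width game and the DAG-width game are \EXP-complete. The
Kelly-width game and connected searching are \PSPACE-complete, and connected
searching is \Wone-hard in the number of searchers. Unless $\NP=\PSPACE$, none of
the four games is therefore characterised exactly by decompositions that have
polynomial size and can be checked in polynomial time. We also prove, without
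any assumption, that optimal strategies can be exponentially long. Thus every
relaxation of monotonicity that keeps plays polynomially long costs additional
cops on some graphs. How many additional cops it costs is a different question,
which we do not address.

For the directed games we force the cops to play a pebble game. Pebble games are
a classical source of hardness for both complexity classes~\cite{GLT,KAI}. A
pebble is a set of cops on the nearer of two cuts, and removing the pebble means
retreating to the farther, cheaper cut. That such a retreat can pay off is the
phenomenon found in~\cite{KO}. For connected searching we construct a
\emph{valve}, an undirected gadget that can be cleared in one direction only.
Like the example in~\cite{YDA}, it is made of cliques and thick paths. With
valves we force the searchers to keep two vertices connected while they reroute
the connection, and rerouting is hard by a theorem of Bonsma~\cite{Bonsma}.

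\smallskip
\noindent\textbf{Organisation.} Section~\ref{sec:prelim} defines the games and
Section~\ref{sec:pebble} introduces our pebble game. We treat the two games with
a visible robber in Section~\ref{sec:visible} (Theorem~\ref{thm:visible}) and the
Kelly-width game in Section~\ref{sec:inert} (Theorem~\ref{thm:inert}).
Section~\ref{sec:connected}, which needs only the definitions, is about connected
searching (Theorem~\ref{thm:connected}). The lower bounds on the length of
strategies are in Section~\ref{sec:length} (Theorem~\ref{thm:length}).

\section{Preliminaries}\label{sec:prelim}

Graphs and digraphs are finite and simple. A \emph{component} of a digraph is a
strongly connected component. We write $\Reach_G(X)$ for the set of vertices
reachable from $X$ in $G$, including $X$. For vertex sets $X$ and $Y$, the
notation $X\Rightarrow Y$ stands for all edges $(x,y)$ with $x\in X$, $y\in Y$ and
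$x\ne y$. We abbreviate $S\cup\{u\}$ and $S\setminus\{u\}$ to $S+u$ and $S-u$. No
monotonicity condition is imposed in any of the following games.

\paragraph{Visible robber}
A position on a digraph $G$ is a pair $(C,v)$, where $C$ is the set of at most
$k$ vertices occupied by cops and $v\notin C$ is the vertex of the robber.
Initially $C=\emptyset$ and the robber picks $v$. In a round, the cops announce a
set $C'$ of size at most $k$ and the robber moves to a vertex $v'\notin C'$. In the
\emph{reachability game}, or DAG-width game, $v'$ must be reachable from $v$ in
$G-(C\cap C')$. In the \emph{component game}, or directed tree width game, $v'$
must lie in the component of $G-(C\cap C')$ that contains $v$. The cops win if
the robber has no move. A winning cop strategy in the reachability game also
wins the component game.

\paragraph{Havens}
A \emph{haven of order $k+1$} assigns to every set $C$ of at most $k$ vertices a
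component $h(C)$ of $G-C$ such that $C\subseteq C'$ implies
$h(C')\subseteq h(C)$, see~\cite{JRST}. It is enough to check this when $C'$ has
one vertex more than $C$. Given such a haven, the robber wins the component game
against $k$ cops by always moving into $h(C')$.

\paragraph{Inert robber}
In the \emph{inert game}, or Kelly-width game~\cite{HK}, the robber is invisible
and moves only when a cop is about to land on him. A position is a pair $(C,R)$,
where $R$ is the set of \emph{contaminated} vertices. The other vertices are
\emph{clear}. The game starts in $(\emptyset,V(G))$. When the cops move to $C'$,
where $|C'|\le k$, the contaminated set becomes
\[
 R'=\bigl(R\cup\Reach_{G-(C\cap C')}(R\cap C')\bigr)\setminus C'.
\]
We call $R\cap C'$ the set of \emph{sources} of the move, and the set reachable
from it in $G-(C\cap C')$ the \emph{spread}. The cops win when $R'=\emptyset$.

\paragraph{Connected searching}
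This game is played on an undirected graph $G$ whose edges are initially
contaminated. A move places a searcher on a vertex, removes a searcher, or
slides a searcher along an edge, which makes that edge clear. After each move,
as long as an unoccupied vertex is incident with both a clear and a contaminated
edge, the clear edge becomes contaminated. A search is \emph{connected} if the
clear edges, if there are any, form a connected subgraph after every move. The
\emph{connected search number} $\cs(G)$ is the least number of searchers with a
connected search that clears all edges~\cite{BFFFNST}.

\medskip
In all four games a position has polynomial size. The first two can be solved
by backward induction over all positions, so they are in \EXP. The other two are
one-player games, so they are in \PSPACE{} by Savitch's theorem. It remains to
prove the lower bounds.

\section{A pebble game with thresholds}\label{sec:pebble}

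\begin{definition}
A \emph{pebble system} consists of a finite set $U$ of \emph{nodes}, a
\emph{target} $\tau\in U$ and an integer $L\ge1$. Every node $u$ has a set
$P_u\subseteq U-u$, an integer weight $w_u\ge0$ and an integer threshold
$t_u\ge0$. Numbers are written in unary. The system may have two distinguished
nodes $x,y\ne\tau$, the \emph{coins}, for which $P_u=\emptyset$ and $t_u=0$. For
$S\subseteq U$ let $w(S)=\sum_{u\in S}w_u$ and
\[
 \cost_u(S)=w(S)+\sum_{p\in P_u\setminus S}(w_p+L).
\]
A node $u\notin S$ is \emph{enabled} at $S$ if it is not a coin and
$\cost_u(S)\le t_u$.
\end{definition}

The game starts with $S=\emptyset$. A player called Pebbler may remove a node from
$S$ or \emph{place} an enabled node, adding it to $S$. If the system has coins and
$S$ contains neither, she may also \emph{toss}, and then her opponent adds a coin
of his choice. Pebbler wins when $\tau\in S$.

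\begin{definition}
A \emph{trap} is a family $\F$ of subsets of $U$ with the following properties.
\begin{enumerate}[(F1),noitemsep]
\item $\emptyset\in\F$, the family is closed under subsets, and no member contains
 $\tau$.
\item If $S\in\F$ and $u$ is enabled at $S$, then $S+u\in\F$.
\item If the system has coins and $S\in\F$ contains neither, then $S+x\in\F$ or
 $S+y\in\F$. If both hold, then $S+x+y\in\F$.
\end{enumerate}
\end{definition}

If there is a trap, the opponent can keep $S$ inside it, so Pebbler does not win.

\begin{lemma}\label{lem:pebble}
For every language in \EXP{} there is a polynomial-time map from words to pebble
systems such that Pebbler wins if the word is in the language, and there is a
trap otherwise. For languages in \PSPACE{} the systems can be chosen without
coins.
\end{lemma}
\begin{proof}
Take an alternating machine that decides the language in polynomial
space~\cite{CKS}. For a language in \PSPACE, take a deterministic machine and
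regard its states as existential. We may assume that there are two transitions,
possibly equal, for every non-halting state and every symbol, and that there is
only one accepting halting configuration.

We describe the computation on a given word by $n$ \emph{registers}, one for each
tape square and one for the control. Different registers have disjoint sets of
values. The control holds a pair $(q,i)$ of a state and a head position, or a
pair $(\delta,i)$ of a pending transition and a head position. A
\emph{valuation} is a set consisting of one value for each register. An
\emph{instruction} $r$ has a set $P_r$ of preconditions and writes one value. We
use three kinds.
\begin{itemize}[noitemsep]
\item If the control holds $(q,i)$ and square $i$ holds $a$, write $(\delta,i)$ to
 the control. There is one such instruction for each of the two transitions
 $\delta$ for $q$ and $a$. If $q$ is universal, then one of them has the further
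 precondition $x$ and the other has $y$.
\item If the control holds $(\delta,i)$ and square $i$ holds $a$, write the output
 symbol of $\delta$ to square~$i$.
\item If the control holds $(\delta,i)$ and square $i$ holds the output symbol of
 $\delta$, write the new state and head position to the control.
\end{itemize}
Note that $P_r$ always contains a value of the register that $r$ writes to.

Call a valuation \emph{rejecting} if the machine does not accept from the
configuration it describes, after completing any pending transition. Call it
\emph{universal} if the control holds $(q,i)$ with $q$ universal. No instruction
leads from a universal valuation to a universal one. Instructions without coins
lead from rejecting valuations to rejecting ones. A coin is \emph{safe} for a
rejecting valuation $c$ if $c$ is not universal, or if the instruction for this
coin leads from $c$ to a rejecting valuation. At least one coin is safe.

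The nodes are the values, the instructions and, if there are universal states,
the two coins. All these have weight $1$. Let $L$ be their number plus $2$, so
$L\ge n+2$. Add a node $\sigma$ of weight $L$ and the target $\tau$ of weight $0$.
Let $c_0$ be the initial valuation and $c_1$ the accepting halting one. The
remaining data are as follows.
\[
\begin{array}{l|l|l}
 u & P_u & t_u\\ \hline
 \sigma & c_0 & n\\
 \text{instruction } r & P_r & L+n+|P_r\cap\{x,y\}|\\
 \text{value } v & \text{the instructions that write } v & L(|P_v|+1)-1\\
 \tau & c_1+\sigma & L+n
\end{array}
\]
For $\tau\notin S$ and nodes outside $S$, the definition of the cost gives the
following.
\begin{enumerate}[(i),noitemsep]
\item $\sigma$ is enabled exactly at $S=c_0$, and $\tau$ exactly at $S=c_1+\sigma$.
\item If $\sigma\notin S$, then every value is enabled.
\item If $\sigma\in S$, then a value is enabled if and only if $S$ contains an
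 instruction that writes it.
\item If $\sigma\in S$, then an instruction $r$ is enabled if and only if
 $P_r\subseteq S$ and $|S-\sigma|\le n+|P_r\cap\{x,y\}|$.
\end{enumerate}

Suppose that the machine accepts. Pebbler places $c_0$ and $\sigma$ and then
follows an accepting computation tree. For each step she tosses if the valuation
is universal, places the appropriate instruction and the value it writes, and
removes everything except $\sigma$ and the new valuation. She reaches
$c_1+\sigma$ and places $\tau$.

Suppose that the machine does not accept. A set $S$ \emph{represents} a valuation
$c$ if every value of $c$ belongs to $S$ or is written by an instruction in $S$.
Let $\F$ consist of the sets $S$ with $\tau\notin S$ such that $\sigma\notin S$ or
the following holds: all valuations represented by $S$ are rejecting, every coin
in $S$ is safe for all of them, and at most one of them is universal. Properties
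(F1) and (F3) are immediate.

For (F2), let $u$ be enabled at $S\in\F$. By (i) we have $u\ne\tau$, and if
$u=\sigma$, then $S+u=c_0+\sigma\in\F$. Otherwise we may assume $\sigma\in S$. If
$u$ is a value, then $S$ and $S+u$ represent the same valuations by (iii). Let $u$
be an instruction. By (iv), $S$ contains a value of the register that $u$ writes
to. So if $S$ represents no valuation, neither does $S+u$. If $S$ represents a
valuation $c$, then (iv) shows that $S-\sigma$ consists of exactly one node for
each register and of the coin in $P_u$, if there is one. Hence $u$ applies to
$c$, and $S+u$ represents only $c$ and the resulting valuation $c'$. As any coin in
$S$ is safe for $c$, the valuation $c'$ is rejecting. The two valuations are not
both universal. If $S$ contains a coin, then $c$ is universal, so $c'$ is not, and
the coin is safe for $c'$. Thus $S+u\in\F$.
\end{proof}

In the next two sections we fix one of these systems. It has at least three
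nodes that are not coins. We also fix a polynomially bounded integer $M$ with
\begin{equation}\label{eq:M}
 \cost_u(S)+w_u+t_u+L<M/2\qquad\text{for all } u\in U \text{ and } S\subseteq U.
\end{equation}
In particular, $w(U)<M/2$.

\section{EXPTIME-completeness of the visible games}\label{sec:visible}

One reduction serves both games, since the cops will win the game that is harder
for them and the robber will have a haven.

\begin{theorem}\label{thm:visible}
Given a digraph $G$ and a number $k$, it is \EXP-hard to distinguish the case that
$k$ cops win the reachability game on $G$ from the case that $G$ has a haven of
order $k+1$. In particular, deciding whether $k$ cops win is \EXP-complete both
for the reachability game and for the component game.
\end{theorem}

\subsection{The construction}

Let $m_u=2M$ if $u$ is a coin, and $m_u=4M$ otherwise. The digraph $G$ has four
vertex sets for every node $u$, all pairwise disjoint, of sizes
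\[
 |A_u|=m_u+w_u,\qquad |B_u|=m_u,\qquad |K_u|=8M,\qquad |T_u|=M-w_u-t_u .
\]
There are two exceptions: $|B_\tau|=6M$, and $|T_u|=4M$ if $u$ is a coin. Put
\[
 b=\sum_{u\in U}|B_u|,\qquad k=b+5M,
\]
and add a set $N$ of $k+1$ further vertices. Fix subsets $A'_u\subseteq A_u$ of
size $w_u+L$, and let
\[
 Z_u=B_u\cup T_u\cup\bigcup_{p\in P_u}A'_p .
\]
The edges are the following, for all $u,u'\in U$, including $u=u'$:
\[
 N\Rightarrow A_u,\quad A_u\Rightarrow K_u\cup B_u,\quad
 K_u\Rightarrow K_u\cup Z_u,\quad B_u\Rightarrow K_{u'},\quad
 A_u\cup B_u\cup T_u\Rightarrow N .
\]

Informally, the robber lives in $N$. For each $u$ the cops must hold $A_u$ or
$B_u$, since otherwise he can reach every clique $K_{u'}$. Holding $A_u$ means that
$u$ carries a pebble. When the cops advance from $B_u$ to $A_u$, the robber can
hide in $K_u$, and they can deal with him there only if they can afford $Z_u$.

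For $S\subseteq U$ let $C_S=\bigcup_{u\in S}A_u\cup\bigcup_{u\notin S}B_u$. If
$u,\tau\notin S$, then $|C_S|=b+w(S)$ and
\begin{equation}\label{eq:count}
 |C_S\cup A_u\cup Z_u|=b+m_u+w_u+|T_u|+\cost_u(S).
\end{equation}
For a coin this exceeds $k$, and for any other node it equals
$k+\cost_u(S)-t_u$. So it is at most $k$ exactly if $u$ is enabled at $S$. If
$\tau\in S$, then the right-hand side of \eqref{eq:count} drops by $2M$, and by
\eqref{eq:M} the result is at most $k$ for every $u\notin S$.

\subsection{A strategy for the cops}

\begin{lemma}\label{lem:cops}
If Pebbler wins, then $k$ cops win the reachability game on $G$.
\end{lemma}
\begin{proof}
When Pebbler's set is $S$, the cops occupy $C_S$ and the robber is outside
$\bigcup_{u\in S}(K_u\cup B_u)$. Every edge entering this union starts in $C_S$,
so he stays outside while $C_S$ is held. The first cop move is to $C_\emptyset$.

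To remove $u$, the cops add $B_u$ and then release $A_u$. This takes at most
$b+w(S)+4M\le k$ cops.

To place $u$, they add $A_u\cup Z_u$, which is possible by \eqref{eq:count}. If the
robber is now in $K_u$, they move to $Z_u\cup K_u$. This captures him, because
$Z_u$ remains occupied and contains all out-neighbours of $K_u$ outside $K_u$. It
takes at most $16M\le k$ cops. If he is not in $K_u$, they keep only $C_{S+u}$.

To toss, they add $A_x\cup A_y$, for a total of at most $b+w(U)+4M\le k$ cops. The
robber is outside $K_u$ for some $u\in\{x,y\}$. The cops take this $u$ as the
opponent's answer and keep only $C_{S+u}$.

Once $\tau\in S$, they can afford to place all remaining nodes in the same way,
enabled or not. Then they hold $C_U$, which has fewer than $k$ vertices, and the
robber is in $N$ or in some $T_u$. One more cop drives him from $T_u$ into $N$ and
captures him there.
\end{proof}

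\subsection{A haven for the robber}

Let $\F$ be a family with (F1) and (F3). For a set $C$ of at most $k$ vertices put
\[
 \alpha(C)=\{u : A_u\subseteq C\},\qquad O(C)=\{u : B_u\not\subseteq C\}.
\]
Call $C$ \emph{guarded} if $O(C)\subseteq\alpha(C)$. If $C$ is not guarded, then
there is a node $u$ for which both $A_u$ and $B_u$ have a vertex outside $C$. In
this case
\begin{equation}\label{eq:leak}
 \text{every vertex of } K_{u'}\setminus C \text{ is reachable from }
 N\setminus C \text{ in } G-C, \text{ for all } u'\in U.
\end{equation}
If $C$ is guarded, then it has at least $b-2M$ vertices in the sets $A_u$ and
$B_u$. At most $7M$ remain, so $C$ contains no $K_u$. We define $h(C)$ in three
cases, which are exclusive by (F1).
\begin{enumerate}[(a)]
\item \emph{$C$ is not guarded, or $\alpha(C)\in\F$.} Then some $A_u$ has a vertex
 outside $C$. So the non-empty set $N\setminus C$ lies in one component of $G-C$,
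 and we let $h(C)$ be this component.
\item \emph{$C$ is guarded and $O(C)\notin\F$.} Then $O(C)\ne\emptyset$. The sets
 $K_u\setminus C$ and $B_u\setminus C$ for $u\in O(C)$ are non-empty and all lie in
 one component, which we take as $h(C)$.
\item \emph{$C$ is guarded, $O(C)\in\F$ and $\alpha(C)\notin\F$.} Let
 $D=\alpha(C)\setminus O(C)$. As $\tau\notin O(C)$, we have
 $|C|\ge b+\sum_{u\in D}m_u$. So $D$ is a single node or $D=\{x,y\}$. In both
 cases there is exactly one $u\in D$ with $O(C)+u\notin\F$; in the second case
 this is (F3). We call $u$ the \emph{defended} node, and let $h(C)$ be the
 component containing $K_u\setminus C$. Note that $\alpha(C)-u\in\F$.
\end{enumerate}
Call $C$ \emph{critical} if it is of type (c) and the defended node is enabled at
$O(C)$.

\begin{lemma}\label{lem:haven}
Let $C'=C+v$ with $v\notin C$ and $|C'|\le k$. If $C'$ is not critical, then
$h(C')\subseteq h(C)$.
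\end{lemma}
\begin{proof}
Since $h(C')$ is strongly connected in $G-C$, it suffices to find one of its
vertices in $h(C)$. We have $\alpha(C)\subseteq\alpha(C')$ and
$O(C)\supseteq O(C')$.

If $C'$ is of type (a), then so is $C$, and both components contain
$N\setminus C'$.

Let $C'$ be of type (b), and let $u\in O(C')$. If $C$ is guarded, then it is of
type (b) and $h(C)$ contains $K_u\setminus C'$. Otherwise $C$ is of type (a). Then
$K_u\setminus C'$ is reachable from $N\setminus C$ by \eqref{eq:leak}, and it
reaches $N\setminus C$ through $B_u\setminus C'$.

Let $C'$ be of type (c) with defended node $u$. It contains $C_{O(C')}\cup A_u$,
and $u$ is not enabled at $O(C')$. By \eqref{eq:count}, some vertex of $Z_u$ is
outside $C'$. Through this vertex, $K_u\setminus C'$ reaches $N\setminus C'$. If $C$
is not guarded, we are done by \eqref{eq:leak}. So let $C$ be guarded.
\begin{itemize}[noitemsep]
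\item If $v\in A_u$, then $\alpha(C)=\alpha(C')-u\in\F$. So $C$ is of type (a), and
 $N\setminus C$ reaches $K_u\setminus C'$ through $v$.
\item If $v\in B_u$, then $O(C)=O(C')+u\notin\F$. So $C$ is of type (b), and
 $h(C)$ contains $K_u\setminus C$.
\item Suppose that $v\in A_z\cup B_z$ for a node $z\ne u$ in
 $\alpha(C')\setminus O(C')$. Then $\{u,z\}=\{x,y\}$. The pair
 $(O(C),\alpha(C))$ is $(O(C'),O(C')+u)$ or $(\alpha(C')-u,\alpha(C'))$. Either
 way $C$ is of type (c) and defends $u$.
\item In all other cases $\alpha(C)=\alpha(C')$ and $O(C)=O(C')$, because $C$ is
 guarded. Again $C$ is of type (c) and defends $u$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:visible}]
Apply Lemma~\ref{lem:pebble} and construct $(G,k)$, which takes polynomial time.
If Pebbler wins, use Lemma~\ref{lem:cops}. If $\F$ is a trap, then no set is
critical by (F2), and $h$ is a haven of order $k+1$ by Lemma~\ref{lem:haven}.
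\end{proof}

The time hierarchy theorem now gives an unconditional statement.

\begin{corollary}
None of the following can be computed in polynomial time from a digraph: the cop
number of the component game, the cop number of the reachability game, and the
maximum order of a haven.
\end{corollary}

\section{PSPACE-completeness of the Kelly-width game}\label{sec:inert}

An inert robber left behind in $K_u$ does no harm, so the previous construction
does not work. Instead we make $K_u$ part of the nearer cut.

\begin{theorem}\label{thm:inert}
Given a digraph $G$ and a number $k$, it is \PSPACE-complete to decide whether $k$
cops win the inert game on $G$.
\end{theorem}

Take a system without coins. This time the disjoint sets have sizes
\[
 |A_u|=w_u+L,\qquad |K_u|=2M,\qquad |B_u|=2M+L,\qquad |T_u|=M-t_u-w_u-L,
\]
except that $B_\tau$ has $|U|M$ additional vertices. By \eqref{eq:M},
$|T_u|>M/2$. Let $B=\bigcup_uB_u$ and $k=|B|+M$, and add a set $N$ of $k+1$
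vertices. Put $F_u=A_u\cup K_u$ and $Z_u=B_u\cup T_u\cup\bigcup_{p\in P_u}A_p$.
The edges are
\[
 N\Rightarrow F_u\cup T_u,\quad A_u\cup T_u\Rightarrow N,\quad
 F_u\Rightarrow B_u,\quad K_u\Rightarrow K_u\cup Z_u,\quad B\Rightarrow V(G).
\]
Let $C_S=\bigcup_{u\in S}F_u\cup\bigcup_{u\notin S}B_u$. For $u,\tau\notin S$ we
have
\begin{equation}\label{eq:inert}
 |C_S|=|B|+w(S)\qquad\text{and}\qquad |C_S\cup A_u\cup Z_u|=k+\cost_u(S)-t_u .
\end{equation}
Both right-hand sides drop by $|U|M$ if $\tau\in S$. Theorem~\ref{thm:inert}
follows from Lemma~\ref{lem:pebble} and the next lemma.

\begin{lemma}\label{lem:inert}
If Pebbler wins, then $k$ cops win the inert game on $G$. If $k$ cops win in $j$
rounds, then Pebbler wins with at most $j$ placements.
\end{lemma}
\begin{proof}
Suppose that Pebbler wins. When her set is $S$, the cops occupy $C_S$ and $B$ is
clear. They start with $C_\emptyset=B$. To remove $u$, they move to $C_{S-u}$.
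This move has no sources. To place $u$, they first add $A_u\cup Z_u$. The spread
avoids $B$, since $F_u$ or $B_u$ stays occupied for every node. Next they move to
$Z_u\cup K_u$, which has at most $|B_u|+4M\le k$ vertices. The spread of this move
lies in $K_u$. Now all of $C_{S+u}$ is clear, and they move there. After $\tau$ is
placed, they can afford to place all other nodes in the same way. From $C_U$ they
add all sets $T_u$, and at least one cop is still free. This cop clears $N$ one
vertex at a time, as all out-neighbours of $N$ are occupied.

Conversely, take a winning sequence of moves, and consider the last move with a
source in $B$. After this move, all unoccupied vertices are contaminated. No
contaminated vertex of $B$ is cleared later. Hence $B$ is occupied after this
move, and it stays clear for the rest of the play.

From this move on, call a move \emph{global} if its spread meets $N$. The move
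just considered is global, because $|N|>k$. After a global move to $C'$, every
vertex of a set $F_u\cup T_u$ that is outside $C'$ is contaminated. Every vertex
of $B$, and of every $A_u$ and $T_u$, has edges to all of $N$. So a move that is not
global has sources only in the cliques $K_u$, and it can have one in $K_u$ only if
$Z_u$ is occupied before and after the move.

For a global move to $C'$ let $S=\{u : B_u\not\subseteq C'\}$. For the first global
move $S=\emptyset$. For a later one and $u\in S$, the set $F_u$ must be occupied
before and after the move, since otherwise the spread would contaminate
$B_u\setminus C'$. Thus $C_S\subseteq C'$, and $F_u$ was already clear before the
move for all $u\in S$.

Suppose that $\tau\notin S$, and that $F_u$ is clear for some $u\notin S$ at some
time before the next global move. The set $C'\setminus C_S$ has at most $M$
vertices, so it does not contain $K_u$. Hence some move in between had a source
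in $K_u$, and $Z_u$ was clear at that time. Moves that are not global clear only
vertices of the cliques. It follows that $A_u\cup Z_u\subseteq C'$, so $u$ is
enabled at $S$ by \eqref{eq:inert}. There is at most one such $u$, because
$|T_u|>M/2$.

Thus Pebbler can get from the set $S$ of one global move to that of the next by
at most one placement and some removals. At the end of the play $F_\tau$ is clear,
so at some point she places~$\tau$.
\end{proof}

\section{The complexity of connected searching}\label{sec:connected}

\begin{theorem}\label{thm:connected}
Given an undirected graph $G$ and a number $k$, it is \PSPACE-complete to decide
whether $\cs(G)\le k$. The problem is \Wone-hard when parameterised by $k$.
\end{theorem}

We start from a rerouting problem, translate it into a problem about growing a
subgraph of a digraph, and finally replace the directed edges by valves.

\subsection{Rerouting}

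Let $H$ be a graph with layers $V_0=\{a\},V_1,\dots,V_d=\{b\}$, where $d\ge2$, and
with edges only between consecutive layers. A \emph{track} is a path from $a$ to
$b$ with one vertex in each layer. A \emph{step} turns a track into another one by
changing one vertex. An instance of \textsc{Rerouting} consists of $H$, a track
$P$, a vertex $q\in V_{d-1}$ and a path decomposition of $H$, of width $\omega$
say. The question is whether steps lead from $P$ to a track through $q$.

To \emph{shadow} a track $(p_0,\dots,p_d)$, add a new vertex $p'_i$ to $V_i$ for
$0<i<d$, and join it to $p'_{i-1}$ and $p_{i+1}$, where $p'_0=a$. The new track
$(a,p'_1,\dots,p'_{d-1},b)$, its \emph{shadow}, is the only track through
$p'_{d-1}$. Steps from right to left turn it into the original track. Mapping
each $p'_i$ to $p_i$ sends tracks to tracks of $H$, and every step to at most one
step.

In the next proof, the encoding of cliques by congruences is known from unary
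automata, see~\cite{MRW}. The use of synchronised heads on graphs of small path
width is similar to~\cite{BDMMP}, and exponentially long rerouting sequences were
first constructed in~\cite{KMM}.

\begin{lemma}\label{lem:reroute}
\textsc{Rerouting} is \PSPACE-hard, and it is \Wone-hard with parameter
$d+\omega$. For every $r$ there is a positive instance of size polynomial in $r$
that needs at least $2^r$ steps.
\end{lemma}
\begin{proof}
Bonsma~\cite{Bonsma} proved that the following is \PSPACE-complete: given two
shortest paths $P$ and $Q$ between vertices $a$ and $b$ of a graph, decide whether
$P$ can be turned into $Q$ by changing one vertex at a time, so that all
intermediate paths are shortest paths from $a$ to $b$. Let $H$ be the union of all
these shortest paths, layered by the distance from $a$. Shadow $Q$, let $q$ be the
last new vertex, and take the path decomposition with one bag. This proves
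\PSPACE-hardness.

Now let moduli $n_1,\dots,n_r$ and sets $F_i\subseteq\mathbb Z_{n_i}$ be given,
with numbers in unary. A \emph{solution} is an integer $t$ with
$t\bmod n_i\in F_i$ for all $i$. The existence of a solution is \Wone-hard with
parameter $r$. Indeed, to find a clique of size $\kappa\le n$ in a graph on
$\{0,\dots,n-1\}$, take the first $\kappa$ primes $\pi_1,\dots,\pi_\kappa\ge n$.
For $i<j$, allow those residues $t$ modulo $\pi_i\pi_j$ for which $t\bmod\pi_i$
and $t\bmod\pi_j$ are adjacent vertices. By the Chinese remainder theorem there
is a solution exactly if there is a clique.

We build $H$ with $3r+1$ inner layers. Layers $3i-1$ and $3i$ are copies of
$\mathbb Z_{3n_i}$, and layers $1,4,\dots,3r+1$ are copies of $\mathbb Z_3$. For
two consecutive inner layers let $g$ be the smaller modulus. Join $u$ in the
earlier layer to $v$ in the later one if $u-v\equiv0$ or $1\pmod g$. Call a vertex
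\emph{marked} if it is $0$ in one of the layers $1,4,\dots,3r+1$, or if it is $3f$
with $f\in F_i$ in layer $3i-1$ or $3i$. Every marked vertex $u$ gets a twin $u^*$
in its layer. Join $u^*$ to all $v$ in the next inner layer with
$u\equiv v\pmod g$, and to their twins where these exist. Join $a$ to the whole
first inner layer and $b$ to the whole last one. Let $P$ use $0$ in every inner
layer, and let $q$ be the vertex $0^*$ of the last one. Deleting $a$, $b$ and the
layers $1,4,\dots,3r+1$ leaves a subgraph of a disjoint union of cycles with all
vertices doubled. So we obtain a path decomposition with $\omega=O(r)$.

If there is a solution, then there is one with $t\ge0$. Starting from $P$, add $1$
in all inner layers from left to right, and do this $3t$ times. Then replace all
inner vertices by their twins from left to right. This reaches $q$.

Conversely, we claim that every track reachable from $P$ has a \emph{lift}: a
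sequence of integers $x_1,\dots,x_{3r+1}$ with $x_j-x_{j+1}\in\{0,1\}$ whose
residues are the inner vertices of the track, ignoring stars. Consider a step in
layer $j$. This layer has a neighbouring inner layer for which $g$ is the modulus
of layer $j$. Choose the new $x_j$ with the new residue so that the corresponding
difference is $0$ or $1$. This changes $x_j$ by at most $1$. The difference on the
other side, if there is one, then lies in $\{-1,0,1,2\}$ and is $0$ or $1$ modulo
$3$. So it is $0$ or $1$, which proves the claim.

On a track through $q$ all inner vertices are twins, since a twin has only twins
or $a$ as neighbours in the previous layer. So all $x_j$ are multiples of $3$.
Hence they are all equal to some $3t$, and $t$ is a solution. This proves
\Wone-hardness, and it shows that at least $3|t|$ steps were made. Finally, let
the $n_i$ be the first $r$ odd primes and $F_i=\{(n_i-1)/2\}$. The solutions are
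the $t$ for which $\prod_in_i$ divides $2t+1$, and they satisfy $3|t|\ge2^r$.
\end{proof}

\subsection{Growing a connected subgraph}

Let $\Gamma$ be a digraph with vertices $s$ and $z$. A \emph{growth} of
\emph{length} $j$ is a sequence $\Sigma_0,e_0,\dots,\Sigma_{j-1},e_{j-1}$ such that
\begin{itemize}[noitemsep]
\item every $\Sigma_i$ is a weakly connected subgraph of $\Gamma$ containing $s$,
 and $\Sigma_0$ is the single vertex $s$,
\item every $e_i$ is an edge of $\Gamma$ whose tail is in $\Sigma_i$, and the head
 of $e_{j-1}$ is $z$,
\item $\Sigma_{i+1}\subseteq\Sigma_i+e_i$, where $\Sigma_i+e_i$ is obtained by
 adding $e_i$ and its head.
\end{itemize}
Its \emph{size} is the maximum number of vertices of a graph $\Sigma_i$.

Take an instance of \textsc{Rerouting}. Shadow $P$ and use the shadow as the
initial track. This does not change the answer or decrease the number of steps
needed. Now $P$ is the only track through its vertex $p\in V_{d-1}$, and
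$p\ne q$. Put
\[
 \ell=\omega+10,\qquad \Lambda=(2d+4)\ell,\qquad \theta=\Lambda+2 .
\]
A \emph{thread} is a directed path whose inner vertices are new. The digraph
$\Gamma$ consists of $V(H)$, two new vertices $s$ and $z$, the edge $(s,a)$, and the
following threads:
\begin{itemize}[noitemsep]
\item for every edge of $H-b$, a thread of length $2\ell$ from its earlier to its
 later end,
\item for every neighbour $v$ of $b$, a thread from $b$ to $v$, of length $\ell$ if
 $v=q$ and $2\ell$ otherwise,
\item the \emph{door}, a thread of length $3\ell$ from $p$ to $b$,
\item the \emph{exit}, a thread of length $5\ell$ from $b$ to $z$.
\end{itemize}
The door is the only thread that enters $b$. The underlying graph of $\Gamma$ has
a path decomposition with bags of size at most $\ell+d$. To obtain it, add $s$,
$z$ and the $d-1$ shadow vertices to all given bags, and traverse each thread
with two more vertices.

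\begin{lemma}\label{lem:growth}
If the instance is positive, then there is a growth of size at most $\theta$
whose final graph $\Sigma_{j-1}+e_{j-1}$ consists of $(s,a)$ and $d+1$ threads
forming a path. If there is a growth of size at most $\theta+5$ and length $j$,
then at most $j$ steps lead from $P$ to a track through $q$.
\end{lemma}
\begin{proof}
For the first statement, grow $(s,a)$, the threads of $P$ up to $p$, the door and
the thread from $b$ to $p$. These threads have total length $(2d+3)\ell$. Delete
the door. For each step, grow the two threads that join the new vertex to the
track, the earlier one first, and delete the two old ones. The tail of each new
thread is present when we start to grow it. On reaching a track through $q$, whose
threads have total length $(2d-1)\ell$, grow the exit. We never hold more than
$\Lambda+1$ edges, and hence never more than $\theta$ vertices.

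For the second statement, call a path from $a$ to $b$ in the underlying graph of
$\Gamma$ a \emph{route}. It is a union of threads. The graph $\Sigma_i+e_i$ has at
most $\Lambda+8$ vertices, and $\ell\ge10$ divides $\Lambda$ and all thread lengths.
Therefore
\begin{equation}\label{eq:budget}
 \parbox{0.8\textwidth}{a connected union of threads in $\Sigma_i+e_i$ with at
 most two independent cycles has at most $\Lambda$ edges.}
\end{equation}
Suppose that no track through $q$ is within $j$ steps of $P$. We show by induction
on $i$ that every route $R$ in $\Sigma_i+e_i$ follows a track that is within $i$
steps of $P$. Such a route avoids $q$, so its length is at least $2d\ell$.

First let $b\notin\Sigma_i$. Then $b$ is the head of $e_i$, so $R$ ends with the
door. By \eqref{eq:budget}, it gets from $a$ to $p$ along at most $d$ threads. Each
of them changes the layer by one, so by parity there are exactly $d-1$. Thus $R$
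follows a track through $p$, and this track is $P$.

Now let $b\in\Sigma_i$. Then $\Sigma_i$ contains a route $R_0$, which by induction
follows a track within $i-1$ steps of $P$. Assume $R\ne R_0$. The edges of $R$
outside $R_0$ form \emph{ears}, that is, paths that have exactly their two ends on
$R_0$. Each ear is a union of threads. An ear with one thread is one of the two
threads between $p$ and $b$, the other being on $R_0$. There is at most one such
ear, and its length is at least $2\ell$. An ear with two threads has length at
least $3\ell$, and an ear with more threads has length at least $5\ell$. By
\eqref{eq:budget}, any one or two ears have total length at most $4\ell$. So there
is exactly one ear, and it has at most two threads. If it has one, $R$ and $R_0$
follow the same track. If it has two, its ends lie in the two layers adjacent to
that of its middle vertex, and the tracks differ by one step. This completes the
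induction.

The final graph contains $s$ and $z$, hence a route and the exit. These have at
least $(2d+5)\ell$ edges, which contradicts \eqref{eq:budget}.
\end{proof}

\subsection{Valves}

Let $\Gamma^+$ be $\Gamma$ together with the edges $(z,v)$ for all $v\ne s,z$. To
keep the two graphs apart, we call the vertices and edges of $\Gamma^+$
\emph{junctions} and \emph{arcs}. Put
\[
 c=\theta+5,\qquad k=3c+\theta+2 .
\]
The undirected graph $G$ is obtained from $\Gamma^+$ by replacing every arc
$(u,v)$ by a \emph{valve}. The valve has two \emph{chambers} $Q_1$ and $Q_2$, which
are cliques of size $3c$, with subsets $Y_i\subseteq Q_i$ of size $c$. It also has
a \emph{tube}, which consists of cliques $W_1,\dots,W_{k+1}$ of size $c$. These
$k+3$ cliques are disjoint, and we call them \emph{blocks}. We add all edges
\[
 \text{between } u \text{ and } Q_1,\quad
 \text{between } Y_1\cup Y_2 \text{ and } W_1,\quad
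 \text{between } W_i \text{ and } W_{i+1},\quad
 \text{between } W_{k+1} \text{ and } v .
\]
Searchers who come from $u$ can clear one chamber before the tube and the other
after it. Searchers who come from $v$ would have to guard one chamber while they
clear the other.

\begin{lemma}\label{lem:search}
If the instance of \textsc{Rerouting} is positive, then $\cs(G)\le k$.
\end{lemma}
\begin{proof}
We use $\theta+1$ searchers for junctions, $3c$ inside valves, and one for sliding
along edges whose ends are both occupied.

Suppose that $u$ and $v$ are occupied, and that $u$ is incident with a clear edge
or no edge is clear. We \emph{sweep} the arc $(u,v)$ by occupying in turn
\[
 Q_1,\quad Y_1\cup W_1\cup Y_2,\quad W_1\cup W_2\cup Y_2,\quad\dots,\quad
 W_k\cup W_{k+1}\cup Y_2,\quad Q_2 .
\]
At each stage the sliding searcher clears all edges of the valve between
occupied vertices, in an order that keeps the clear edges connected. A vertex is
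left only when all its edges are clear. So the whole valve is cleared, and no
searcher has to remain inside it.

We follow the growth from Lemma~\ref{lem:growth}. At stage $i$, the junctions of
$\Sigma_i$ are occupied, and the clear edges are those of the valves of a
subgraph of $\Gamma$ that contains $\Sigma_i$ and has the same junctions. We occupy
the head of $e_i$ and sweep $e_i$, unless its valve is already clear. Then we
vacate the junctions outside $\Sigma_{i+1}$. Each of them has a contaminated
valve coming from $z$, so vacating it recontaminates exactly its incident valves.
We take these junctions in order of decreasing distance from $\Sigma_{i+1}$ along
clear valves. This keeps the clear edges connected.

When $z$ has been reached, we sweep $(z,v)$ for all occupied junctions
$v\ne s,z$. All edges at the inner vertices of the $d+1$ threads are now clear, so
only $d+3$ junctions need to stay occupied. We keep these searchers and go through
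the path decomposition of $\Gamma$. When a junction $v$ enters the bag, we occupy
it, sweep $(z,v)$, and sweep the arcs between $v$ and the rest of the bag,
omitting arcs that do not exist or are already clear. When it leaves the bag,
all its edges are clear. This uses at most $\ell+2d+3\le\theta$ searchers on
junctions, and it clears~$G$.
\end{proof}

\begin{lemma}\label{lem:valve}
If $k$ searchers clear $G$ by a connected search with $j$ moves, then there is a
growth of size at most $\theta+5$ and length at most $j$.
\end{lemma}
\begin{proof}
After any move, call a vertex \emph{touched} if some edge at it is clear, and
\emph{interior} if all edges at it are clear. A touched vertex that is not
interior is occupied, and all neighbours of an interior vertex are touched. A
block is \emph{done} if it has an interior vertex. An arc is \emph{owned} if one of
its chambers is done. A move \emph{acquires} an arc if the arc is owned after the
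move but not before. A move clears at most one edge, and only the ends of this
edge can become interior. In particular it acquires at most one arc.

Consider the situation just after an arc $e=(u,v)$ has been acquired. One chamber
$Q$ of $e$ is done and the other is not. All vertices of $Q$ are touched and at
most two are interior. So at most $k-(3c-2)=\theta+4<c$ searchers are outside $Q$.
Consequently,
\begin{equation}\label{eq:front}
 \text{every set of $c$ touched vertices outside $Q$ contains an interior vertex.}
\end{equation}

If a block of a tube is done, then the neighbouring blocks of this tube are
touched, and they are done by \eqref{eq:front}. So in every tube all blocks are
done or none is. Next consider a chamber $Q_i\ne Q$ of any valve. If $W_1$ is
done, then $Y_i$ is touched, and $Q_i$ is done by \eqref{eq:front}. Conversely, if
$Q_i$ is done, then $Y_i$ is touched and has an interior vertex by
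\eqref{eq:front}. Then $W_1$ is touched, and it is done by \eqref{eq:front}. We
draw two conclusions.
\begin{itemize}[noitemsep]
\item In an owned arc other than $e$, all blocks are done. So both its ends are
 touched.
\item In $e$ and in every arc that is not owned, no block of the tube is done. One
 of these $k+1$ blocks has no searcher, and hence no touched vertex. So no clear
 path passes through this tube.
\end{itemize}
Let $\Sigma$ consist of the touched junctions and the owned arcs other than $e$.
Since the clear edges form a connected graph, $\Sigma$ is empty or a weakly
connected subgraph of $\Gamma^+$. If it is not empty, then a clear path leads from
$Q$ to a junction. This path has to leave the valve through $u$, so $u\in\Sigma$.

Suppose in addition that $z\notin\Sigma$, and let $v'\ne s$ be a junction of
$\Sigma$. No block in the tube of $(z,v')$ is done. By \eqref{eq:front}, its last
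block is not entirely touched, so $v'$ is not interior. Thus $v'$ is occupied. It
follows that $\Sigma$ has at most $\theta+5$ junctions.

At the end of the search all arcs are owned. Consider the last move that acquires
$e_0=(s,a)$. No other arc is owned at this moment, since otherwise $\Sigma$ would be
a connected graph that contains $s$ and an arc, but not the only arc $e_0$ at
$s$. Let $\Sigma_0$ be the single vertex $s$. Let $e_1,e_2,\dots$ be the arcs acquired
afterwards, with repetitions, and let $\Sigma_i$ be the graph $\Sigma$ for the
acquisition of $e_i$. Each of these graphs contains $e_0$, so it is weakly
connected and contains $s$ and the tail of $e_i$. No arc becomes owned between
two acquisitions, so $\Sigma_{i+1}\subseteq\Sigma_i+e_i$. Stop at the first $e_i$
with head $z$. Up to then no $\Sigma_i$ contains $z$. So all arcs used belong to
$\Gamma$, and we have a growth of size at most $\theta+5$.
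\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
By Lemmas~\ref{lem:growth}, \ref{lem:search} and~\ref{lem:valve}, the instance of
\textsc{Rerouting} is positive if and only if $\cs(G)\le k$. The graph $G$ is
computed in polynomial time, and $k=4\theta+17$ depends only on $d$ and $\omega$.
Both lower bounds now follow from Lemma~\ref{lem:reroute}.
\end{proof}

\section{The length of optimal strategies}\label{sec:length}

\begin{theorem}\label{thm:length}
There is an $\varepsilon>0$ such that, for each of the four games, there are
arbitrarily large graphs $G$ on which every winning strategy with the least
number of cops admits a play of at least $2^{|V(G)|^\varepsilon}$ rounds.
\end{theorem}
\begin{proof}
It suffices to find pairs $(G,k)$ of size polynomial in $r$ such that $k$ cops
win, but need $2^{\Omega(r)}$ rounds. A strategy with fewer cops is also a strategy
for $k$ cops. For connected searching, use the last statement of
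Lemma~\ref{lem:reroute} with Lemmas~\ref{lem:growth}, \ref{lem:search}
and~\ref{lem:valve}.

For the other games, apply the construction of Lemma~\ref{lem:pebble} to a
deterministic machine that counts to $2^r$ and then accepts. The system has no
coins, and Pebbler wins. When $\sigma$ is placed, only $c_0$ is represented. As
shown in the proof of that lemma, while $\sigma$ is present a placement adds no
represented valuation except a successor of one that is already represented. So
Pebbler needs at least $2^r$ placements. For the inert game we are done by
Lemma~\ref{lem:inert}.

For the visible games, take $(G,k)$ from Section~\ref{sec:visible}. The cops win
by Lemma~\ref{lem:cops}. Let $\rho(S)$ be the least number of placements with
which Pebbler can reach $S$, or $\infty$ if she cannot. For $0\le j<2^r$, the
family $\F_j=\{S:\rho(S)\le j\}$ satisfies (F1) and, vacuously, (F3). Let $h_j$ be
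the function $h$ defined from $\F_j$.

The robber splits each cop move from $C$ to $C'$ into at most $2k$ changes of a
single vertex, first removing $C\setminus C'$ and then adding $C'\setminus C$. He
keeps an index $j$ such that the current set $C$ is not critical for $\F_j$, and
he stays in $h_j(C)$. Initially $j=2^{r-1}$. If the next set $C'$ is not critical
either, he follows Lemma~\ref{lem:haven}.

Suppose that $C'$ is critical with defended node $u$. Then $\rho(O(C'))=j$ and
$\rho(\alpha(C'))=j+1$. The set $C$ is not of type (c). Otherwise
$\alpha\setminus O$ would be a single node for both sets. As they differ in one
vertex, they would have the same $\alpha$ and $O$, and $C$ would be critical too.
If $C$ is of type (a), the robber increases $j$ by one, and then both sets are of
type (a). If $C$ is of type (b), he decreases $j$ by one, and then both are of type
(b). In either case $h_j(C)$ is unchanged and Lemma~\ref{lem:haven} applies.

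During one round he stays in a single component of the digraph without the
stationary cops, so his moves are legal in both games. He can continue while
$0\le j<2^r$, and hence for at least $\lfloor(2^{r-1}-1)/(2k)\rfloor$ rounds.
\end{proof}

\section{Conclusion}

\subsection{Monotone and Unrestricted Games}

Table~\ref{tab} compares the complexity of deciding whether $k$ cops win with and
without monotonicity, where $k$ is part of the input.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
game & monotone & unrestricted\\ \hline
directed tree width & \NP-hard & \EXP-complete (Th.~\ref{thm:visible})\\
DAG-width & \PSPACE-complete~\cite{AKR} & \EXP-complete (Th.~\ref{thm:visible})\\
Kelly-width & \NP-complete~\cite{HK} & \PSPACE-complete (Th.~\ref{thm:inert})\\
connected searching & \NP-complete, FPT~\cite{KPT} &
 \PSPACE-complete, \Wone-hard (Th.~\ref{thm:connected})
\end{tabular}
\caption{The complexity of the four games.}\label{tab}
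\end{table}

\subsection{Future Work}

Our reductions separate cop numbers that are close to each other. Within a large
enough constant factor the problems become easier: this follows from~\cite{JRST}
for the directed tree width game and from~\cite{Dereniowski} for connected
searching. We do not know whether, for every fixed $\varepsilon>0$, a strategy for
$k$ cops can be replaced by a polynomially long one for $(1+\varepsilon)k$ cops.

Theorem~\ref{thm:connected} does not exclude a polynomial-time algorithm for
connected searching with a fixed number of searchers. Finally, the existence of a
haven of given order is \EXP-hard and lies in NEXPTIME. It would be interesting
to close this gap.

\end{document}
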